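\documentclass[onecolumn,pre]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Space-filling interfaces and dilution-independent stiffness of the diluted Sherrington-Kirkpatrick spin glass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a rigorous description of the interface between the periodic and antiperiodic ground states of the diluted Sherrington-Kirkpatrick (SK) spin glass with $L$ spins, Gaussian bonds and bond occupation probability $p$. Uniformly in $p$, the site overlaps of the two ground states converge to independent fair signs. Thus $d_s=1$, and the number of islands is asymptotically $L/2$. For every fixed $p$ and every temperature $0\le T<T_c$, the interface free energy is asymptotically distributed as the free energy difference of two independent undiluted samples. Hence neither the stiffness exponent $\theta$ nor its amplitude depends on $p$. Together with recent results on SK fluctuations, this gives $\theta=1/6$ for $0<T<T_c$. At $T=0$ it gives $1/30\le\theta\le7/30$, which excludes the numerical estimate $0.263(5)$ as an asymptotic value.
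\end{abstract}

\maketitle

\section{Introduction}

The order in a spin glass can be probed by changing its boundary condition from periodic to antiperiodic. The change creates an interface, whose size defines a fractal dimension $d_s$ and whose energy defines a stiffness exponent $\theta$. The replica symmetry breaking picture \cite{Parisi} predicts space-filling interfaces, while the droplet picture \cite{FH} predicts fractal ones.

The mean-field reference for this comparison is the Sherrington-Kirkpatrick (SK) model \cite{SK}. It acquires boundary conditions when it is placed on a ring, as the $\sigma=0$ case of the Kotliar-Anderson-Stein (KAS) chain with interactions decaying like $r^{-\sigma}$ \cite{KAS}. Simulations indicate that $d_s=1$ there \cite{AWMK,WMK}. One-loop replica calculations \cite{AMY,ABMM,AWMK} predict that the interface energy is dominated by the sample-to-sample fluctuations of the SK energy, which leads to $\theta=1/6$.

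Boettcher \cite{Boettcher} found numerically that the finite-size correction exponent of the ground state energy changes when each bond is kept only with probability $p$. Wang \cite{Wang} then asked whether the interface exponents change as well. His simulations support $d_s=1$ for all $p$, and suggest a common value $\theta=0.263(5)$, although they leave room for a weak dependence on $p$.

The rigorous results that we know of concern a single boundary condition, or disorder perturbed by independent noise. Aronow and Lopatto \cite{AL} bounded the variance of the undiluted ground state energy between $L^{4/15}$ and $L^{7/15}$. The scale $L^{1/6}$ and a limit law were obtained at positive temperature in Ref.~\cite{OAI}. Chen, Handschy and Lerman \cite{CHL} proved disorder chaos for ground states. Two obstacles separate these results from the interface problem. First, antiperiodic boundary conditions bring in no new randomness, since they reverse a deterministic set of bonds. Second, the usual comparison of bond distributions \cite{CH,Ch05} has an error of order $L^{3/4}$ at zero temperature, far larger than the interface energy.

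The main purpose of this work is to prove both conclusions of Ref.~\cite{Wang} for the diluted SK model, in a sharper form. Theorem~\ref{thm:geometry} identifies the entire local law of the interface, uniformly in $p$ and therefore also at finite connectivity. Theorem~\ref{thm:energy} identifies the interface energy with the difference of two independent undiluted SK energies, at zero temperature as well as throughout the spin-glass phase. Our main tool is an expansion in the signs of the bonds. Expansions of this kind, combined with gauge symmetry, were used for disorder chaos in Refs.~\cite{Ch23,CKS}. Here an average over relabellings of the sites takes the place of noise.

Section~\ref{setup} defines the model and states the results that we quote. Section~\ref{results} contains the theorems and their proofs, and Sec.~\ref{conclusion} lists what remains open.

\section{Analytical setup}
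\label{setup}

Place Ising spins $S_1,\dots,S_L$ on a ring. We write $S_A=\prod_{i\in A}S_i$ for a set $A$ of sites, so that $S_e=S_iS_j$ for a pair $e=ij$. The Hamiltonian is
\begin{equation}
H(S)=-\sum_e J_eS_e,\qquad J_e=\frac{\epsilon_e\zeta_e}{\sqrt{pL}} .
\end{equation}
The $\zeta_e$ are standard Gaussians, the $\epsilon_e\in\{0,1\}$ have mean $p$, and all are independent. This is the $\sigma=0$ model of Ref.~\cite{Wang}, with $L$ in place of $L-1$ in the normalization. For fixed $p$ it has $T_c=1$.

The antiperiodic system has bonds $(KJ)_e=K_eJ_e$, where $K_{ij}=-1$ if $|i-j|>L/2$ and $K_{ij}=1$ otherwise. Let $F(J)=-T\log\sum_Se^{-H(S)/T}$, which at $T=0$ means the ground state energy. The interface energy is
\begin{equation}
\Delta=\bar F-F,\qquad \bar F=F(KJ).
\end{equation}
Let $F_1,F_2$ be the free energies of two independent samples with $p=1$, at the same $L$ and $T$. The stiffness exponent $\theta$ and the SK fluctuation exponent $\mu$ are defined by
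\begin{equation}
\E|\Delta|=L^{\theta+o(1)},\qquad \Sigma_L:=\E|F_1-F_2|=L^{\mu+o(1)} .
\end{equation}
Where an exponent is not known to exist, our statements apply to its upper and lower versions separately.

For the geometry, choose ground states $S$ and $\bar S$ of the two systems, uniformly among the minimizers and independently given the disorder. Put $\tau_i=S_i\bar S_i$. An island is a maximal arc on which $\tau$ is constant. The observables of Ref.~\cite{Wang} are
\begin{equation}
N_I=\frac12\sum_{i=1}^L(1-\tau_i\tau_{i+1}),\qquad
q=\frac1L\sum_i\tau_i,\qquad
\Gamma=1-\frac{\sum_e\epsilon_eK_e\tau_e}{\sum_e\epsilon_e},
\end{equation}
and $d_s$ is read from $N_I\sim L^{d_s}$ or $\Gamma\sim L^{d_s-1}$.

We quote three results on the undiluted model. Throughout, $c$ and $C$ are positive constants independent of $L$, and $L$ is large.
\begin{itemize}
\item[(R1)] \emph{Disorder chaos} \cite[Theorem 2 and Sec.~1.4]{CHL}. Let $H,H'$ be SK Hamiltonians whose corresponding bonds are jointly Gaussian with correlation $1/2$. For each $0<\gamma<1$ there is $c>0$ such that, with probability at least $1-Ce^{-cL}$, the constraint $|\sum_iS_iS_i'|\ge\gamma L$ raises the minimum of $H(S)+H'(S')$ by at least $cL$.
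\item[(R2)] \emph{Ground state fluctuations} \cite[Theorems 1.3 and 1.6]{AL}. At $T=0$, with $e_\infty=\lim\E F_1/L$,
\[
cL^{4/15}\le\operatorname{Var}F_1\le CL^{7/15},\qquad
\E F_1\le Le_\infty+CL^{1/3},\qquad
\Prob(F_1\le Le_\infty-CL^{1/3})\le e^{-cL^{1/5}} .
\]
\item[(R3)] \emph{Limit law} \cite[Theorems 1.1 and 1.2]{OAI}. For fixed $0<T<1$, the variables $L^{-1/6}(F_1-\E F_1)$ have bounded second moments and converge in law to a nondegenerate variable $X_T$.
\end{itemize}
Results (R2) and (R3) come from recent preprints. They are used only to deduce Theorem~\ref{thm:energy} from Propositions~\ref{prop:decouple} and \ref{prop:dilute}. Standard concentration inequalities and random matrix norm bounds can be found in Ref.~\cite{Vershynin}.

Finally, we introduce the sign expansion. Let $\xi_e=\operatorname{sgn}\zeta_e$. A square-integrable function of the disorder can be written as $f=\sum_G\hat f(G)\,\xi^G$. Here $G$ runs over graphs on the sites, $\xi^G=\prod_{e\in G}\xi_e$, and $\hat f(G)$ depends only on $\epsilon$ and $|\zeta|$. We write $|G|$ for the number of edges and call $W_f(G)=\E\hat f(G)^2$ the weight of $G$. The change of boundary condition multiplies $\xi^G$ by $K^G=\prod_{e\in G}K_e$, so
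\[
\E f(J)\tilde f(KJ)=\sum_G\E\big[\hat f(G)\hat{\tilde f}(G)\big]K^G .
\]
Suppose that $f$ and $\tilde f$ are invariant under all permutations $\pi$ of the sites that fix a set $A$ pointwise. Averaging over such $\pi$ gives
\begin{equation}
|\E f(J)\tilde f(KJ)|\le\frac12\sum_G\big(W_f(G)+W_{\tilde f}(G)\big)\,|t_A(G)|,
\qquad t_A(G)=\E_\pi K^{\pi G}.
\label{spectral}
\end{equation}

\section{Results}
\label{results}

\subsection{Space-filling interface $d_s=1$}

The two ground states are locally as different as two unrelated configurations.

\begin{theorem}
\label{thm:geometry}
For every fixed $k\ge1$,
\begin{equation}
\lim_{L\to\infty}\ \sup_{0<p\le1}\ \max_{|A|=k}|\E\tau_A|=0 .
\label{moments}
\end{equation}
Consequently, for any sequence $p=p(L)$, we have $N_I/L\to1/2$ and $q\to0$, and the fraction of islands of length $n$ tends to $2^{-n}$. If $pL\to\infty$, then also $\Gamma\to1$. These limits hold in probability.
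\end{theorem}

We first show that a large graph, placed at random on the ring, contains an odd number of reversed bonds with probability close to $1/2$. We then show that such graphs carry almost all the weight.

\begin{lemma}
\label{lem:parity}
Let $L\to\infty$ along a sequence, with sets $A$ of bounded size and graphs $G$ such that $|G|\to\infty$, $|G|=o(L^2)$, and the sites of $A$ have bounded degree in $G$. Then $t_A(G)\to0$.
\end{lemma}

\begin{proof}
The rows $x$ and $x'$ of $K$ differ in $|x-x'|+O(1)$ places. Rows $x$ and $x+1$ differ in exactly one place $x^*$, unless $x=L/2$. Hence, with $a=|x-x'|/L$ and uniformly random $y,y'$,
\begin{equation}
\Prob(K_{xy}K_{x'y}K_{xy'}K_{x'y'}=-1)=2a(1-a)+o(1).
\label{square}
\end{equation}
The average over $x,x'$ tends to $1/3$. Also, the images under $\pi$ of boundedly many vertices outside $A$ are asymptotically independent and uniform. Passing to a subsequence, we may assume that the maximum degree $D$ of $G$ is bounded or tends to infinity.

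\emph{Bounded $D$.} Fix $m$. Choose greedily $4m$ distinct vertices $a_r,a_r',b_r,b_r'$ outside $A$, $1\le r\le m$, such that the edges of $G$ among them are exactly the $m$ edges $a_rb_r$. Exchange $a_r$ with $a_r'$, and $b_r$ with $b_r'$, independently with probability $1/2$. This preserves the law of $\pi$.

Given $\pi$, the average of $K^{\pi G}$ over the exchanges factorizes over $r$, up to a sign. Each factor is the mean of four signs, whose product is the product in Eq.~\eqref{square} at the images of $a_r,a_r',b_r,b_r'$. When this product is $-1$, the factor has modulus $1/2$. Thus $\limsup|t_A(G)|\le(5/6)^m$, and $m$ is arbitrary.

\emph{Unbounded $D$.} Let $v$ have degree $D$, so that $v\notin A$, and assume $D/L\to d\in[0,1]$. Write $N(\cdot)$ for neighborhoods in $G$. Fix $R$, and choose distinct $w_1,\dots,w_R\notin A\cup\{v\}$ of degree $o(L)$ such that
\[
\Big|N(v)\setminus\bigcup_rN(w_r)\Big|\to\infty .
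\]
If $d>0$, any vertices of degree $o(L)$ will do, and they exist because $|G|=o(L^2)$. If $d=0$, select $n\to\infty$ neighbors of $v$ with $nD=o(L)$, and take the $w_r$ adjacent to none of them.

Let $G_r$ be $G$ with $v$ and $w_r$ exchanged. Since $t_A(G_r)=t_A(G)$, the Cauchy-Schwarz inequality gives
\begin{equation}
t_A(G)^2\le\E_\pi\Big(\frac1R\sum_rK^{\pi G_r}\Big)^2\le\frac1R+\max_{r\ne s}|t_A(G_r\triangle G_s)| .
\label{CS}
\end{equation}
Fix $r\ne s$ and put $G'=G_r\triangle G_s$. Let $U=A\cup\{v,w_r,w_s\}\cup N(w_r)\cup N(w_s)$ and $B=N(v)\setminus U$. Then $|U|=o(L)$, $|B|\to\infty$ and $|B|/L\to d$. In $G'$, each vertex of $B$ is joined exactly to $w_r$ and $w_s$, and each vertex outside $U\cup B$ is isolated.

If $d<1$, pair $m$ vertices of $B$ with $m$ vertices outside $U\cup B$, and exchange each pair at random. The average of $K^{\pi G'}$ over these exchanges vanishes as soon as the images $y,y'$ of one pair satisfy the event in Eq.~\eqref{square}, with $x=\pi w_r$ and $x'=\pi w_s$. Hence $\limsup|t_A(G')|\le\E(1-2a(1-a))^m$, where $a$ is the distance between two uniform points of $[0,1]$. This tends to zero as $m\to\infty$.

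If $d=1$, exchange $w_r$ with the vertex at the next position around the ring, skipping $A$. This is a bijection of the permutations that fix $A$. With probability $1-o(1)$, the two positions are $x$ and $x+1$ with $x\neq L/2$, and the vertices at $x+1$ and $x^*$ both lie in $B$. The vertex at $x^*$ is then joined to exactly one of the exchanged vertices, so $K^{\pi G'}$ changes sign. Therefore $t_A(G')=-t_A(G')+o(1)$.

In both cases $t_A(G')\to0$. Letting $R\to\infty$ in Eq.~\eqref{CS} finishes the proof.
\end{proof}

\begin{lemma}
\label{lem:weights}
Let $A$ have fixed, positive, even size, and let $f(J)$ be the average of $S_A$ over the ground states. Suppose that $z=pL$ is bounded or tends to infinity. Then
\begin{itemize}
\item[(a)] $W_f\{G:|G|\le m\}\to0$ for every fixed $m$;
\item[(b)] $\lim_{D\to\infty}\limsup_{L\to\infty}\max_vW_f\{G:\deg_Gv>D\}=0$.
\end{itemize}
\end{lemma}

\begin{proof}
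We have $\sum_G\hat f(G)^2\le1$ pointwise, and $\hat f(G)=0$ unless every edge of $G$ is occupied. By gauge symmetry, $\hat f(G)$ also vanishes unless the vertices of odd degree are exactly those of $A$. For bounded $z$, the weight in (b) is therefore at most $z/D$. The weight in (a) is at most the probability that an occupied path of length at most $m$ joins two sites of $A$, which is $O(1/L)$. From now on let $z\to\infty$.

(a) We transfer (R1) to the diluted model, in the spirit of Ref.~\cite{CP}. Let $J'$ be obtained from $J$ by reversing each bond independently with probability $1/4$. The pairs $(J_e,J_e')$ have the same first two moments as the pairs in (R1), and $\sum_e\E|J_e|^3\le CL/\sqrt z$.

Consider the minimum of $H(S)+H'(S')$ over any fixed set of pairs of configurations. Approximate it by a free energy at inverse temperature $\beta$, and replace the bonds one at a time \cite{CH,Ch05}. Its mean differs from the Gaussian one by at most $CL(\beta^{-1}+\beta^2z^{-1/2})$, which is $o(L)$ for $\beta=z^{1/6}$. Its variance is $O(L)$ by the Efron-Stein inequality. By (R1), the overlap $q'$ between ground states of $J$ and $J'$ therefore tends to zero in probability. Permutation symmetry now gives
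\[
\sum_G2^{-|G|}W_f(G)=\E f(J)f(J')=\E (q')^{|A|}+O(1/L)\to0 ,
\]
which proves (a).

(b) Fix $0<\delta<1/2$. Let $B$ be a set of $\lfloor\delta L\rfloor$ sites other than $v$ that contains $A\setminus\{v\}$. Write $-H(S)=h(S)+u\cdot x(S)$, where $u=(J_{vk})_{k\in B}$ and $x_k(S)=S_vS_k$. Keep all other bonds fixed and take independent copies $u,u',u''$. Let $S,S'$ be ground states for $u,u'$. The maximum of $h+u''\cdot x$ has mean $\E[h(S)+u\cdot x(S)]$, and it is at least the larger of the values at $S$ and $S'$. As $u''$ is symmetric and independent of $h,S,S'$, this yields
\begin{equation}
\E\,u\cdot x(S)\ge\tfrac12\E\big|h(S)-h(S')+u''\cdot(x(S)-x(S'))\big|
\ge\tfrac12\E\big|u''\cdot(x(S)-x(S'))\big| .
\end{equation}
The left side is at most $C\delta$, by permutation symmetry and $\E\max_S(-H)\le CL$. Let $n$ count the coordinates where $x(S)$ and $x(S')$ differ. A sum of $n\ge1/p$ independent bonds has mean modulus at least $c\sqrt{n/L}$. Since $n/|B|\le\sqrt{n/|B|}$, we get
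\[
\E n/|B|\le C\sqrt\delta+1/(p|B|).
\]
The sites of $B$ are exchangeable and $S_A=\prod_{k\in A\setminus\{v\}}x_k(S)$, so $\Prob(S_A\ne S'_A)\le C\sqrt\delta+o(1)$.

The graphs with an edge from $v$ to $B$ have total weight at most $\frac12\E(f(u)-f(u'))^2\le2\Prob(S_A\ne S_A')$. If $B$ is chosen at random, a graph with $\deg_Gv>D$ has such an edge with probability at least $1-(1-\delta/2)^D$. Taking $\delta=1/D$ bounds the weight in (b) by $CD^{-1/2}+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geometry}]
Odd moments vanish by spin reversal. For even $k$, it suffices to treat sequences along which $pL$ is bounded or tends to infinity. Lemma~\ref{lem:weights}(b) implies $\sum_G|G|W_f(G)=o(L^2)$. So, apart from an arbitrarily small weight, $W_f$ is carried by graphs that satisfy the hypotheses of Lemma~\ref{lem:parity} uniformly. Since $\E\tau_A=\E f(J)f(KJ)$, Eq.~\eqref{spectral} proves Eq.~\eqref{moments}.

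Any bounded number of the $\tau_i$ are thus asymptotically independent fair signs. The claims on $N_I$, $q$ and the island lengths follow from their first two moments. Likewise $\E(\sum_eK_e\tau_e)^2=o(L^4)$. Bernstein's inequality and a union bound over $\tau$ give
\[
\max_\tau\Big|\sum_e(\epsilon_e-p)K_e\tau_e\Big|\le C(L\sqrt{pL}+L)
\]
with probability tending to one. This is $o(pL^2)$ when $pL\to\infty$, so $\Gamma\to1$.
\end{proof}

\subsection{Stiffness exponent $\theta$}

To leading order, changing the boundary condition has the same effect on the energy as drawing a new undiluted sample.

\begin{theorem}
\label{thm:energy}
Fix $0<p\le1$ and $0\le T<1$. Then
\begin{equation}
\sup_{a\in\mathbb R}\Big|\,\E|\Delta-a|-\E|F_1-F_2-a|\,\Big|=o(\Sigma_L).
\label{main}
\end{equation}
In particular $\E|\Delta|/\Sigma_L\to1$, and $\Delta/\Sigma_L$ has the same limit laws as $(F_1-F_2)/\Sigma_L$. Thus $\theta=\mu$ for every $p$. Moreover:
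\begin{itemize}
\item[(a)] At $T=0$, $\ cL^{1/30}/\log L\le\E|\Delta|\le CL^{7/30}$.
\item[(b)] For $0<T<1$, $L^{-1/6}\Delta$ converges in law to $X_T-X_T'$, where $X_T'$ is an independent copy of $X_T$, and $L^{-1/6}\E|\Delta|\to\E|X_T-X_T'|>0$. Thus $\theta=1/6$.
\end{itemize}
\end{theorem}

The fitted exponents of Ref.~\cite{Wang} lie between $0.2437$ and $0.2832$. All exceed $7/30\approx0.2333$, so they are effective exponents for the sizes simulated. Part (a) also shows that no fixed dilution makes $\theta$ vanish or become negative.

The theorem rests on two estimates, proved in the next two subsections.

\begin{proposition}
\label{prop:decouple}
Let $p=1$ and $T\ge0$. For every $\gamma>0$, the left side of Eq.~\eqref{main} is at most $\gamma\Sigma_L+C_\gamma L^\gamma$.
\end{proposition}

\begin{proposition}
\label{prop:dilute}
Fix $0<p\le1$. For every $0\le T\le1$ and every $1$-Lipschitz function $\phi$, the value of $\E\phi(\Delta)$ differs from its value at $p=1$ by at most $C_p(\log L)^{7/2}$.
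\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:energy}]
The propositions give Eq.~\eqref{main} once $\Sigma_L$ is known to grow at least like a power of $L$. The statement on limit laws then follows, because $\phi(x)=\frac12\int\phi''(a)|x-a|\,da$ for smooth $\phi$ of compact support. For $0<T<1$, (R3) gives $L^{-1/6}\Sigma_L\to\E|X_T-X_T'|>0$, which proves the theorem in that case.

At $T=0$, (R2) gives $\Sigma_L\le CL^{7/30}$. For the lower bound, note that $-F_1$ is a convex function of Gaussian variables. By Ehrhard's inequality \cite{Ehrhard}, it has the law of $\psi(\zeta)$, with $\psi$ convex and nondecreasing and $\zeta$ standard Gaussian. The median $\psi(0)$ is within $CL^{7/30}$ of the mean. The last two bounds in (R2) then imply $\psi(t_0)-\psi(0)\le CL^{1/3}$ for $t_0=cL^{1/10}$. By convexity,
\[
|\psi(t)-\psi(0)|\le CL^{7/30}|t|\qquad\text{for all }t\le t_0 .
\]
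Put $Y=\psi(\zeta)-\psi(0)$. As $\E Y^4=O(L^4)$, the event $|\zeta|>\log L$ contributes $o(1)$ to $\E Y^2$. Hence
\[
cL^{4/15}\le\E Y^2\le CL^{7/30}(\log L)\,\E|Y|+o(1).
\]
A median minimizes the mean absolute deviation, so $\Sigma_L\ge\E|Y|\ge cL^{1/30}/\log L$.
\end{proof}

\subsection{Decoupling of the two boundary conditions}

We prove Proposition~\ref{prop:decouple}. Lemma~\ref{lem:parity} handles large graphs, so the task is to show that small graphs carry little weight. Let $\langle\cdot\rangle$ be the Gibbs average, or the ground state average at $T=0$, and put $m_e=\langle S_e\rangle$. For a Lipschitz function $g$, let
\[
f=g(F)-\E g(F),\qquad \kappa=\E g'(F)^2,\qquad
D_ef:=\frac{\partial f}{\partial\zeta_e}=-\frac{g'(F)\,m_e}{\sqrt L}.
\]
Expand $f$ in products of orthonormal Hermite polynomials, indexed by $\mathbf n=(n_e)\neq0$. The weight $W_f(G)$ is the sum of the squared coefficients over those $\mathbf n$ that are odd exactly on $G$. The operator $D_e$ lowers $n_e$ by one and multiplies the coefficient by $\sqrt{n_e}$. Hence $\sum_G|G|W_f(G)\le\sum_e\E(D_ef)^2\le L\kappa$, and
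\begin{equation}
W_f\{|G|>L\}\le\kappa .
\label{high}
\end{equation}
We claim that, for every $m$ and $\gamma>0$,
\begin{equation}
W_f\{|G|\le m\}\le C_{m,\gamma}L^\gamma\kappa .
\label{low}
\end{equation}

We use a version of the level-one inequality \cite{Talagrand}. Let $\mathcal E$ be a set of pairs, and let $A_e$ be an orthogonal projection of $D_ef$ for each $e\in\mathcal E$. Suppose that the $A_e$ are independent and centered conditionally on some $\sigma$-field $\mathcal F$. Symmetrization and a union bound over $S$ give $\E\max_S(\sum_eA_eS_e)^2\le CL\sum_e\E A_e^2$. Therefore
\[
\sum_e\E A_e^2=-\frac1{\sqrt L}\,\E\, g'(F)\Big\langle\sum_eA_eS_e\Big\rangle
\le C\Big(\kappa\sum_e\E A_e^2\Big)^{1/2},
\]
so $\sum_e\E A_e^2\le C\kappa$. We apply this in two ways.
\begin{itemize}
\item Let $\mathcal F$ record all $|\zeta_e|$ and the signs outside $\mathcal E$, and take $A_e=\xi_e\E[\xi_eD_ef\mid\mathcal F]$. This bounds by $C\kappa$ the weight of the $\mathbf n$ that are even on $\mathcal E$ and not identically zero there.
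\item Let $\mathcal F$ record the $\zeta_e$ outside $\mathcal E$, and take $A_e=\E[D_ef\mid\mathcal F,\zeta_e]-\E[D_ef\mid\mathcal F]$. This bounds by $C\kappa$ the weight of the $\mathbf n$ whose support meets $\mathcal E$ in a single pair $e$, with $n_e\ge2$.
\end{itemize}
Now choose $\mathcal E$ uniformly at random. Suppose that $\mathbf n$ has at most $m$ odd entries and some entry larger than one. With probability at least $2^{-m-1}$ it is counted by the first bound if it has a positive even entry, and by the second otherwise. All such $\mathbf n$ together have weight at most $C_m\kappa$.

The remaining terms are the monomials $\zeta^G$ with $1\le|G|\le m$. Their coefficients $c_G$ depend only on the shape of $G$. By gauge invariance, $c_G=0$ unless all degrees are even, so we may assume that $G$ contains a cycle. Let $G$ have $v$ non-isolated vertices, and let $e$ be an edge of a cycle of length $k$. Assign disjoint groups of $\lfloor L/v\rfloor$ sites to the $v$ vertices. Let $B_{ij}$ be the sum of $\zeta^{G\setminus e}$ over the placements of the vertices in their groups that send the two ends of $e$ to $i$ and $j$, in a fixed order. Summing $c_G=\E[\zeta^{G\setminus e}D_ef]$ over placements gives
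\[
\lfloor L/v\rfloor^v|c_G|\le\big(L\kappa\,\E\|B\|^2\big)^{1/2}.
\]

We bound the norm by the trace method, as for graph matrices \cite{AMP}. In a nonzero term of $\E\operatorname{tr}(BB^{\mathsf T})^r$, every bond occurs at least twice. The $2r$ copies of the cycle with $e$ removed form a closed walk of length $2r(k-1)$. Its bonds can only be repeated within the walk, so it visits at most $r(k-1)+1$ sites. Each of the other $v-k$ groups contributes at most $r$ sites. Thus $\E\|B\|^2\le C_{m,r}L^{v-1+1/r}$, and $L^vc_G^2\le C_{m,r}L^{1/r}\kappa$. There are boundedly many shapes, each with at most $L^v$ copies. Taking $r\ge1/\gamma$ proves Eq.~\eqref{low}.

By Lemma~\ref{lem:parity}, there is $m$ such that $|t_\emptyset(G)|\le\gamma$ whenever $m<|G|\le L$. Equations~\eqref{high} and \eqref{low} then give
\begin{equation}
\sum_GW_f(G)|t_\emptyset(G)|\le\gamma\operatorname{Var}g(F)+C_\gamma L^\gamma\,\E g'(F)^2 .
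\label{onefunction}
\end{equation}
Apply this to the ramps $g_y(x)=\min\{1,\max\{0,x-y\}\}$, $y\in\mathbb Z$, and to their translates by $a$. They satisfy $\sum_y(g_y')^2=1$ and
\[
|x-x'|-1\le\sum_y\big(g_y(x)-g_y(x')\big)^2\le|x-x'| .
\]
In particular $\sum_y\operatorname{Var}g_y(F-a)\le\Sigma_L/2$ for every $a$. Since $F$ and $\bar F$ both have the law of $F_1$, Eqs.~\eqref{spectral} and \eqref{onefunction} yield
\[
\Big|\,\E|\Delta-a|-\E|F_1-F_2-a|\,\Big|
\le1+2\sum_y\big|\operatorname{Cov}\big(g_y(F),g_y(\bar F-a)\big)\big|
\le\gamma\Sigma_L+C_\gamma L^\gamma .
\]
This proves Proposition~\ref{prop:decouple}.

\subsection{Independence of the dilution}

We prove Proposition~\ref{prop:dilute} by interpolation. The error is a sum of third derivatives, each of which can be as large as $T^{-2}$. An identity on triangles reduces this sum to two replica averages, which are controlled by the stability of low-energy states.

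In this subsection constants may depend on $p$, and $\lambda=\log L$. Replacing $T$ by $\max(T,1/L)$ changes $\Delta$ by at most $\log2$. Convolving $\phi$ with a standard Gaussian changes it by at most $1$. We may therefore assume that $1\le\beta=1/T\le L$ and $|\phi'|,|\phi''|,|\phi'''|\le1$.

\subsubsection{Interpolation}

For $0\le t\le1$, let $J_e=\zeta_e\sqrt{v_e/L}$ with $v_e=1-t+t\epsilon_e/p$. Write $\partial_e=\partial/\partial J_e$. For $t<1$, Gaussian integration by parts gives
\[
\frac{d}{dt}\E\phi(\Delta)=\frac1{2L}\sum_e\E\big[(\epsilon_e/p-1)\,\partial_e^2\phi(\Delta)\big].
\]
Let $s_0\le s_1\le1/(pL)$ be the two values of $v_e/L$. For a function $\psi$ with bounded derivative,
\[
\E\big[(\epsilon_e/p-1)\psi(J_e)\big]
=(1-p)\int\psi'(x)\big\{\Prob(\sqrt{s_1}\,\zeta_e>x)-\Prob(\sqrt{s_0}\,\zeta_e>x)\big\}\,dx .
\]
The expression in braces is odd in $x$. Its modulus is at most $C\sqrt{s_1}$ times the density of $\sqrt{s_1}\,\zeta_e$. Hence there is an odd function $a_t$, bounded uniformly in $t$ and $L$, such that
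\begin{equation}
\frac{d}{dt}\E\phi(\Delta)=L^{-3/2}\sum_e\E\big[\alpha_e\,\partial_e^3\phi(\Delta)\big],
\qquad\alpha_e=\epsilon_e\,a_t(\zeta_e).
\label{derivative}
\end{equation}
We shall bound this by $C\lambda^{7/2}$, uniformly in $t$.

Regard $v,J,\alpha$ as symmetric matrices with zero diagonal. Put $M_{jk}=v_{jk}-1$ for all $j,k$, and $n_{ij}=\sum_kv_{ik}v_{jk}$. Let $\tilde\alpha_{ij}=L\alpha_{ij}/n_{ij}$ when (T1) below holds, and $\tilde\alpha=0$ otherwise. With probability at least $1-L^{-30}$ the disorder has the following properties.
\begin{itemize}
\item[(T1)] All row sums of $v$ and all $n_{ij}$ are at least $L/2$, and $\|M\|\le C\sqrt L$.
\item[(T2)] Each of $\sqrt LJ$, $\alpha$, $(K_e\alpha_e)$ and $\tilde\alpha$ has norm at most $C\sqrt L$. Their submatrices with at most $n$ rows and $n$ columns have norm at most $C\sqrt{n\lambda}$.
\item[(T3)] Every set of $n\ge C\lambda$ sites contains at least $cn^2$ pairs with $\sqrt L|J_e|\ge1$.
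\item[(T4)] For every $S$ and every set $I$ of sites, with $\delta L=\min(|I|,L-|I|)$,
\[
\Big|\sum_{i\in I}\sum_{j,k\notin I}\tilde\alpha_{ij}J_{ik}M_{jk}S_jS_k\Big|\le C\sqrt{\lambda\delta}\,L^{3/2}.
\]
\end{itemize}
Property (T1) involves only $\epsilon$. Given $\epsilon$, the matrices in (T2) have independent, centered, uniformly subgaussian entries above the diagonal. So (T1)--(T3) follow from Chernoff bounds, the norm bound for subgaussian matrices, and union bounds over sets of sites.

For (T4), we may take $\delta\ge1/L$. Condition on $\epsilon$ and $|\zeta|$, assuming (T1) and $\max|\zeta_e|\le C\sqrt\lambda$. The sum is a quadratic form in the independent signs $\xi_{ij}$, $i\in I$, $j\notin I$, with one diagonal block for each $i$. Its trace is $O(\sqrt\lambda\,\delta L^{3/2})$, its Frobenius norm is $O(\sqrt{\lambda\delta}\,L)$, and its operator norm is $O(\sqrt\lambda)$. The Hanson-Wright inequality gives the stated bound with failure probability at most $e^{-3L}$. There are only $4^L$ choices of $(I,S)$.

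\subsubsection{Stability and replica bounds}

Let $h_i(S)=S_i\sum_kJ_{ik}S_k$ and $\eta=20T\lambda$. Call $S$ \emph{stable} if reversing any set $B$ lowers the energy by at most $2\eta|B|$, that is,
\begin{equation}
4\sum_{e\subset B}J_eS_e-2\sum_{i\in B}h_i(S)\le2\eta|B| .
\label{stable}
\end{equation}
Unstable configurations have Gibbs probability at most $\sum_{n\ge1}L^ne^{-2\beta\eta n}\le L^{-30}$. Every quantity averaged below has root mean square $O(L^3)$. Atypical disorder and unstable replicas therefore contribute $O(L^{-12})$, and we omit these errors. Integrations by parts are always performed before these events are discarded.

The next lemma is a quantitative form of the classical stability argument for the scarcity of small local fields \cite{PP}. Put $b=\max(\eta,L^{-1/2})$.

\begin{lemma}
\label{lem:soft}
Assume (T2) and (T3). If $S$ is stable and $a\ge b$, then at most $C\lambda La^2$ sites have $|h_i(S)|\le a$.
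\end{lemma}

\begin{proof}
Let $I$ be the set of these sites and $n=|I|$. Put $Z_{ij}=\sqrt LJ_{ij}S_iS_j$, $\rho=c_0/\lambda$ and $m=\rho n$, with a small constant $c_0$. Since $La^2\ge1$, we may assume that (T3) applies to $I$ and that $m\ge1$. In this proof $\E$ refers only to the following random construction.

Put each site of $I$ into $B_1$ independently with probability $\rho$, and let $y_j=\sum_{i\in B_1}Z_{ij}$. Then put each $j\in I\setminus B_1$ with $y_j>0$ into $B_2$ independently with probability $\rho$.

By (T3), at least $cn$ sites $j\in I$ have $|Z_{ij}|\ge1$ for at least $cn$ sites $i\in I$. For these $j$, symmetrization and Khintchine's inequality give $\E|y_j-\E y_j|\ge c\sqrt m$. By (T2), $\sum_{j\in I}|\E y_j|\le C\rho n\sqrt{n\lambda}=C\sqrt{c_0}\,n\sqrt m$. For small $c_0$, the sum of $Z$ between $B_1$ and $B_2$ thus has mean
\[
\rho(1-\rho)\sum_{j\in I}\E\max(y_j,0)\ge cm^{3/2},
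\]
with $c$ independent of $c_0$. By (T2) again, the sums of $Z$ inside $B_1$ and inside $B_2$ have means of modulus at most $C\rho^2n\sqrt{n\lambda}=C\sqrt{c_0}\,m^{3/2}$. For $B_2$, one conditions on $B_1$ first.

Fix $c_0$ small and average Eq.~\eqref{stable} with $B=B_1\cup B_2$. Since $\E|B|\le2m$, we obtain $m^{3/2}/\sqrt L\le Cam$. Hence $n\le C\lambda La^2$.
\end{proof}

Two replicas $S^1,S^2$ split the sites according to the value of $S_i^1S_i^2$. Let $X$ be the smaller part and $\delta=|X|/L$. Three replicas split the sites into four classes according to $(S_i^1S_i^2,S_i^1S_i^3)$. Let their densities be $\delta_1\le\delta_2\le\delta_3\le\delta_4$.

\begin{lemma}
\label{lem:replicas}
$\ \beta\,\E\langle\sqrt\delta\rangle\le C\lambda^{5/2}\ $ and $\ \beta^2\,\E\langle\sqrt{\delta_2}\,\delta_3\rangle\le C\lambda^{5/2}$.
\end{lemma}

\begin{proof}
Let $\chi(h)=(h^2+b^2)^{-1/2}$, $h_i=h_i(S^1)$, and $r_i=L^{-1}\sum_kv_{ik}\one\{S^1_{ik}\ne S^2_{ik}\}$. Integration by parts in the bonds at $i$ gives
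\[
\E\langle h_i\chi(h_i)\rangle=\E\Big[\frac1L\sum_kv_{ik}\,\langle\chi'(h_i)\rangle\Big]+2\beta\,\E\langle\chi(h_i)r_i\rangle .
\]
We have $|h\chi|\le1$ and $|\chi'|\le\chi^2$. Summing Lemma~\ref{lem:soft} over dyadic values of $a$ gives $L^{-1}\sum_i\chi(h_i)^2\le C\lambda^2$. Therefore
\begin{equation}
\beta\,\E\Big\langle\frac1L\sum_i\chi(h_i)r_i\Big\rangle\le C\lambda^2 .
\label{sumrule}
\end{equation}

Let $x$ and $y$ be the restrictions of $S^1$ to $X$ and to its complement, extended by zero. For $i\in X$, the local fields in the two replicas are $S_i^1\{(Jx)_i\pm(Jy)_i\}$. Both are at least $-\eta$ by Eq.~\eqref{stable}, so $|(Jy)_i|\le|(Jx)_i|+\eta$. With (T2), this gives
\begin{equation}
\sum_{i\in X}\big\{(Jx)_i^2+(Jy)_i^2\big\}\le C(\delta\lambda+\eta^2)|X| .
\label{fields}
\end{equation}
Hence three quarters of the sites of $X$ have $\chi(h_i)\ge c/(\sqrt{\delta\lambda}+b)$.

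Three quarters of them also have $r_i\ge1/4$. If $|X|\le pL/4$, this holds for all $i\in X$, by the row sums in (T1) and $v_e\le1/p$. Otherwise $r_i=1-\delta+(M\one_{X^c})_i/L$, and the bound on $\|M\|$ allows only $O(1)$ exceptions.

If $\sqrt\delta>\eta$, then $\sqrt\delta\ge b$, because $\delta\ge1/L$. In that case $L^{-1}\sum_i\chi(h_i)r_i\ge c\sqrt{\delta/\lambda}$. Equation~\eqref{sumrule} gives $\beta\,\E\langle\sqrt\delta\rangle\le\beta\eta+C\lambda^{5/2}$, which is the first bound.

For the second, integration by parts in all bonds gives
\begin{equation}
-\E\big\langle\sqrt\delta\,\{H(S^1)+H(S^2)\}\big\rangle
=\frac{8\beta}{L}\,\E\Big\langle\sqrt\delta\sum_ev_e\one\{S_e^1=S_e^2\ne S_e^3\}\Big\rangle .
\label{three}
\end{equation}
The left side is at most $CL\,\E\langle\sqrt\delta\rangle$ by (T2). One of the three pairs of replicas separates the two smallest classes from the two largest. When this pair is $(S^1,S^2)$, we have $\delta\ge\delta_2$, and every pair $e$ joining the two largest classes contributes on the right.

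The sum of $v_e$ over these $e$ is at least $c\delta_3L^2$. For $\delta_3\le p/12$, this follows from the row sums, since at most $pL/4$ sites lie outside the largest class. Otherwise the sum is at least $\delta_3L^2/4-L\|M\|$. By replica symmetry, Eq.~\eqref{three} gives $\beta\,\E\langle\sqrt{\delta_2}\,\delta_3\rangle\le C\,\E\langle\sqrt\delta\rangle$, and the second bound follows.
\end{proof}

\subsubsection{The third derivative}

In Eq.~\eqref{derivative} we expand
\[
\partial_e^3\phi(\Delta)=\phi'''\,(\partial_e\Delta)^3+3\phi''\,\partial_e\Delta\,\partial_e^2\Delta+\phi'\,\partial_e^3\Delta,
\qquad\partial_e\Delta=m_e-K_e\bar m_e ,
\]
where $\bar m_e$ is the antiperiodic Gibbs average of $S_e$. The substitution $\zeta\to K\zeta$ preserves the law of the disorder and the operator $\alpha_e\partial_e^3$, and exchanges $F$ with $\bar F$. It therefore suffices to treat the contributions of $F$ to $\partial_e^2\Delta$ and $\partial_e^3\Delta$.

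Written with replicas, $\sum_e\alpha_e(\partial_e\Delta)^3$ is a sum of eight averages of quadratic forms of $\alpha$ or $(K_e\alpha_e)$, evaluated at sign vectors. By (T2), the first term contributes $O(1)$ to Eq.~\eqref{derivative}. Next, $\partial_e^2F=-2\beta\langle\one\{S_e^1\ne S_e^2\}\rangle$. The second term thus involves bilinear forms on $X\times X^c$, each at most $C\sqrt\delta\,L^{3/2}$, and it contributes at most $C\beta\,\E\langle\sqrt\delta\rangle$.

It remains to bound $L^{-3/2}\sum_e\E[\alpha_e\Psi\,\partial_e^3F]$, where $\Psi=\phi'(\Delta)$. For a triangle $e=ij$, $f=ik$, $g=jk$, we have
\begin{equation}
\partial_e^3F=\partial_e\partial_f^2F+\partial_e\partial_g^2F+16\beta^2Y_{ijk},\qquad
Y_{ijk}=\big\langle S_e^1\,\one\{S_e^1=S_e^2\ne S_e^3,\ S_f^1\ne S_f^2\}\big\rangle .
\label{triangle}
\end{equation}
Indeed, $S_eS_f=S_g$ gives $\partial_e^3F=2\beta^2m_e(1-m_e^2)$ and $\partial_e\partial_f^2F=2\beta^2m_f(m_g-m_em_f)$. With $P_\pm=(1\pm m_e)/2$ and $u_\pm=(m_f\pm m_g)/2$, it also gives
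\[
8Y_{ijk}=4(P_+^2-u_+^2)P_--4(P_-^2-u_-^2)P_+=m_e(1-m_e^2+m_f^2+m_g^2)-2m_fm_g .
\]

Average Eq.~\eqref{triangle} over $k$ with weights $v_{ik}v_{jk}/n_{ij}$. The terms with $f$ and $g$ combine into one sum over ordered pairs $(i,j)$. Integrate that sum by parts once in $J_{ik}$, noting that $\tilde\alpha_{ij}$ does not depend on $\zeta_{ik}$. The quantity to be bounded becomes $\E(Q_1+Q_2-Q_3)$, where
\begin{align*}
Q_1&=8\beta^2L^{-5/2}\,\Psi\sum_{i,j,k}\tilde\alpha_{ij}v_{ik}v_{jk}Y_{ijk},\\
Q_2&=L^{-3/2}\,\Psi\sum_{i,j,k}\tilde\alpha_{ij}J_{ik}v_{jk}\,\partial_{ij}\partial_{ik}F,\\
Q_3&=L^{-5/2}\sum_{i,j,k}\tilde\alpha_{ij}v_{ik}v_{jk}\,(\partial_{ik}\Psi)\,\partial_{ij}\partial_{ik}F .
\end{align*}
The zero diagonals remove all terms with repeated indices.

\emph{The term $Q_1$.} The indicator in $Y_{ijk}$ depends only on the classes of $i,j,k$, and vanishes unless these are distinct. Fix three distinct classes, of sizes $N_i,N_j,N_k$. For each $k$, the sum over $i,j$ is a bilinear form of $\tilde\alpha$ with bounded coefficients. By (T2), the total is at most
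\[
C\sqrt\lambda\,\frac{N_iN_jN_k}{\sqrt{\min(N_i,N_j)}}\le C\sqrt\lambda\,L^{5/2}\sqrt{\delta_2}\,\delta_3 ,
\]
because the three sizes, in increasing order, are at most $\delta_2L$, $\delta_3L$ and $L$. Thus $\E|Q_1|\le C\sqrt\lambda\,\beta^2\,\E\langle\sqrt{\delta_2}\,\delta_3\rangle$.

\emph{The term $Q_2$.} With $x,y$ as in Eq.~\eqref{fields},
\begin{equation}
\partial_{ij}\partial_{ik}F=-2\beta\big\langle\one\{i\in X\}\,y_jy_k+\one\{i\notin X\}\,x_jx_k\big\rangle .
\label{mixed}
\end{equation}
Insert this, and then split $v_{jk}=1+M_{jk}$. The part with $M$ is bounded by (T4). The other part is
\[
\sum_{i\in X}(\tilde\alpha y)_i(Jy)_i+\sum_{i\notin X}(\tilde\alpha x)_i(Jx)_i .
\]
By (T2), Eq.~\eqref{fields} and $\eta\le20\lambda$, the first sum is at most $C\lambda\sqrt\delta\,L^{3/2}$ in modulus. By (T2), the second is at most $C\delta L^{3/2}$. Thus $\E|Q_2|\le C\lambda\beta\,\E\langle\sqrt\delta\rangle$.

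\emph{The term $Q_3$.} We have $|\partial_{ik}\Psi|\le2$. Insert Eq.~\eqref{mixed} and fix $k$. The sum over $i,j$ consists of two bilinear forms of $\tilde\alpha$ with bounded coefficients, each with one index restricted to $X$. It is at most $C\sqrt\delta\,L^{3/2}$, so $\E|Q_3|\le C\beta\,\E\langle\sqrt\delta\rangle$.

Lemma~\ref{lem:replicas} now bounds Eq.~\eqref{derivative} by $C\lambda^{7/2}$. Integrating over $t$ proves Proposition~\ref{prop:dilute}, and completes the proof of Theorem~\ref{thm:energy}.

\section{Conclusions and Future Challenges}
\label{conclusion}

We have proved that the ground state interface of the diluted SK model fills space and that its stiffness exponent does not depend on $p$, as proposed in Ref.~\cite{Wang}. The independence extends to the amplitudes and to the limiting distributions. The site overlaps converge to fair coin tosses, and the interface energy behaves as the difference of two independent SK energies. For $0<T<T_c$, this confirms the replica prediction $\theta=1/6$ at every fixed dilution.

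We have not determined the value of $\theta$ at $T=0$. Theorem~\ref{thm:energy} places it in $[1/30,7/30]$ and shows that the prediction $\theta=1/6$, for any one $p$, is equivalent to $\mu=1/6$ for the undiluted ground state energy. Theorem~\ref{thm:geometry} gives no rate, so it does not establish the width $L^{-1/2}$ of the overlap distribution seen in Ref.~\cite{Wang}. Theorem~\ref{thm:energy} requires fixed $p$ and does not cover finite connectivity. Finally, both theorems use permutation symmetry, and their extension to the KAS chain with $\sigma>0$ needs a substitute for the average in Eq.~\eqref{spectral}.

\end{document}
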